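\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
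\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{Operadic Torsors over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Campos and Willwacher, two dg operads over a field of characteristic zero are quasi-isomorphic exactly when there is a quasi-torsor between them.
We prove this over every field, with no assumption on the operads, and we determine all commutative rings over which it is true.
Over these rings we also classify the quasi-torsors, in terms of the space of homotopy equivalences between the two operads.
\end{abstract}

\maketitle

\section{Introduction}

A set with commuting simply transitive actions of two groups witnesses that the groups are isomorphic. Once a point of the set is chosen, it amounts to a specific isomorphism, and every isomorphism arises in this way.
Campos and Willwacher \cite{CW} introduced the following analogue for differential graded (dg) operads.

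\begin{defi}\label{def:torsor}
Let $\cP$ and $\cQ$ be dg operads over a commutative ring $\K$. A $\cP$-$\cQ$ bimodule $M$ is a \emph{quasi-torsor} if for some cycle $\one\in M(1)$ of degree zero both maps
\begin{equation}\label{equ:maps}
\cP\to M,\quad p\mapsto p(\one,\dots,\one),\qquad\qquad \cQ\to M,\quad q\mapsto \one\circ q
\end{equation}
are quasi-isomorphisms. A quasi-torsor together with the homology class of such a cycle is called \emph{marked}.
\end{defi}

Their main theorem says that, over a field of characteristic zero, a $\cP$-$\cQ$ quasi-torsor exists if and only if $\cP$ and $\cQ$ are quasi-isomorphic. We determine the exact range of ground rings for this statement. Recall that a ring is absolutely flat (or von Neumann regular) if all its modules are flat.

\begin{theorem}\label{thm:main}
For a commutative ring $\K$ the following are equivalent.
\begin{enumerate}[(1)]
\item For all dg operads $\cP$ and $\cQ$ over $\K$, a $\cP$-$\cQ$ quasi-torsor exists if and only if $\cP$ and $\cQ$ are quasi-isomorphic.
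\item The ring $\K$ is absolutely flat, and $\K/p\K$ is noetherian for every prime number $p$.
\end{enumerate}
In particular, (1) holds over every field.
\end{theorem}

We call the rings in (2) \emph{admissible}. Besides fields, they include the absolutely flat $\bbQ$-algebras and the ring $\prod_p\mathbb F_p$. They do not include $\mathbb Z$, or an infinite power of $\mathbb F_p$.
We impose no condition on the actions of the symmetric groups, nor on the operations of arity $0$ or $1$.

One of the two implications in (1) holds over all rings, and so does the uniqueness theorem of \cite{CW}.

\begin{theorem}\label{thm:span}
Let $\K$ be any commutative ring and $M$ a $\cP$-$\cQ$ quasi-torsor. Then there are quasi-isomorphisms of operads $\cP\leftarrow\cR\to\cQ$, an $\cR$-$\cQ$ bimodule $X$, and quasi-isomorphisms of $\cR$-$\cQ$ bimodules $M\leftarrow X\to\cQ$.
\end{theorem}

The other implication is part of a classification of all quasi-torsors. Let $\sT(\cP,\cQ)$ be the category of $\cP$-$\cQ$ quasi-torsors and quasi-isomorphisms, and $|\sT(\cP,\cQ)|$ its nerve. Let $\Eq(\cP,\cQ)$ consist of the invertible components of the derived mapping space of operads. Let $G$ be the monoid of homotopy automorphisms of $\cQ$ as a right module over itself. Thus $\pi_0G=H_0(\cQ(1))^\times$ and $\pi_iG=H_i(\cQ(1))$ for $i\geq1$.

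\begin{theorem}\label{thm:class}
Let $\cP$ and $\cQ$ be dg operads over $\K$. Assume one of the following.
\begin{enumerate}[(a)]
\item The ring $\K$ is admissible.
\item The complex $\cQ(0)$ is projective, and the complexes $\cQ(n)$, $n\geq 1$, are flat.
\end{enumerate}
Then forgetting the left action gives a homotopy fibre sequence
\[
\Eq(\cP,\cQ)\longrightarrow|\sT(\cP,\cQ)|\longrightarrow BG .
\]
Marked quasi-torsors, up to zig-zags of quasi-isomorphisms preserving the marking, correspond bijectively to the isomorphisms from $\cP$ to $\cQ$ in the homotopy category of operads.
\end{theorem}

Condition (b) holds, over any ring, for the singular chains of any topological operad. The examples of section \ref{sec:examples} show that neither half of (b) can be omitted.

Descriptions of mapping spaces by bimodules are due to To\"en \cite{To} for dg categories and to Dwyer and Hess \cite{DH} for non-symmetric simplicial operads. Robertson \cite{Ro} states a version for simplicial coloured operads, and looped versions are given in \cite{Du,Ho}. In the linear setting the closest result we know is that of Hoang \cite{Ho}. It treats a $\Sigma$-cofibrant source operad in simplicial modules, or in connective complexes in characteristic zero. A topological counterpart of Theorem \ref{thm:span} is used by Chen, Malin and Salvatore \cite[section 2.4]{CMS}, who also note a chain level variant. Our proof of Theorem \ref{thm:span} is a shortening of the endomorphism operad argument of \cite{CW}. For cofibrant $\cP$, our proof of Theorem \ref{thm:class} follows the method of Rezk \cite{Re}; see also \cite{Mu,Ya,Ca}.

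The main new step is the passage to an arbitrary operad $\cP$. In positive characteristic, quasi-isomorphic operads need not have equivalent homotopy categories of algebras, and hence of bimodules. We show in Proposition \ref{prop:rect} that this defect disappears for the bimodules $M$ such that $\cP(0)\to M(0)$ is a quasi-isomorphism. The proof combines two known ideas. The first is that symmetric groups act freely on the tensor powers of an $\bbS$-module vanishing in arity zero (see \cite{Frpart}, and compare the positive model structures of \cite{Sh}). The second is to treat operations of arity zero by matching objects, as in the Reedy model structures of Ducoulombier, Fresse and Turchin \cite{DFT}, where $\cQ(0)$ is a point.

\section{Notation and prerequisites}

Complexes are unbounded complexes of $\K$-modules, with differential of degree $-1$. All operads and modules are dg, and operads are symmetric and have a unit. The initial operad is $\cI$. Surjections and quasi-isomorphisms are understood aritywise. We write $S^s$ for $\K$ placed in degree $s$, and $D^s\supset S^{s-1}$ for the contractible complex with $\K$ in degrees $s$ and $s-1$.

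A complex $V$ is \emph{flat} if $V\otimes-$ preserves quasi-isomorphisms. It is \emph{projective} if $\Hom(V,-)$ preserves surjections and quasi-isomorphisms. Both classes are closed under sums and tensor products, and contain the bounded below complexes of projective modules. In an absolutely flat ring every finitely generated ideal is generated by an idempotent. Its localizations at maximal ideals are fields, so all complexes over it are flat. If it is noetherian, it is a finite product of fields, and all complexes are projective.

Our reference for modules over operads is \cite{Frbook}. We view $\bbS$-modules as functors on finite sets and bijections, with the tensor product
\[
(X\otimes Y)(I)=\bigoplus_{I=I'\sqcup I''}X(I')\otimes Y(I'').
\]
Complexes are $\bbS$-modules concentrated in arity zero, and $\cP\circ X=\bigoplus_j\cP(j)\otimes_{\bbS_j}X^{\otimes j}$.
Right $\cQ$-modules form a symmetric monoidal category for $\otimes$. Its complexes of morphisms satisfy $\Hom_\cQ(\cQ^{\otimes n},M)=M(n)$. The endomorphism operad of a right module $X$ is $\End_\cQ X(n)=\Hom_\cQ(X^{\otimes n},X)$, and $\End_\cQ\cQ=\cQ$.

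A $\cP$-$\cQ$ bimodule is a $\cP$-algebra in right $\cQ$-modules, that is, a right module $X$ with a map $\cP\to\End_\cQ X$. The initial bimodule is $\cP(0)$. Limits and filtered colimits of bimodules are computed aritywise. Forgetting the right action is symmetric monoidal and preserves colimits. Hence all colimits of bimodules are computed in left $\cP$-modules. For a map of operads $\varphi\colon\cR\to\cP$ we denote the restriction of the left action by $\varphi^*$, and its left adjoint by $\varphi_!$.

A \emph{cell operad} is built from $\cI$ by a transfinite sequence of pushouts along the maps of free operads induced by $S^{s-1}\otimes\K[\bbS_n]\to D^s\otimes\K[\bbS_n]$. \emph{Cell right modules} and \emph{cell bimodules} are defined likewise, from the maps $S^{s-1}\otimes\cQ^{\otimes n}\to D^s\otimes\cQ^{\otimes n}$ and the induced maps of free $\cP$-algebras. Cell objects lift against surjective quasi-isomorphisms. The small object argument provides every object with a functorial surjective quasi-isomorphism from a cell object, its \emph{cell resolution}.

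The cells of a cell object are well ordered. A \emph{weight} is a finite multiset of cells. We compare two weights by their multiplicities at the largest cell where they differ. This is a well-ordering, and replacing one cell by finitely many earlier ones lowers the weight. Consider a weight-preserving chain map between complexes whose differentials have the form $d_0+\delta$, where $d_0$ preserves the weight and $\delta$ lowers it. If the map is a quasi-isomorphism for $d_0$, then it is a quasi-isomorphism, by transfinite induction and the five lemma.

Right $\cQ$-modules are the modules over a dg category, so they form a model category with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. With the same two classes, operads form a semi-model category \cite{Sp}, \cite[chapter 12]{Frbook}. We use the usual description of mapping spaces in this setting \cite{Sp,Ba}. Choose a cosimplicial operad $\cR^\bullet$ over $\cP$ whose latching maps are relative cell complexes and such that all $\cR^m\to\cP$ are quasi-isomorphisms. Each $\cR^m$ is then a cell operad. The simplicial set $\Map(\cP,\cQ)=\Hom(\cR^\bullet,\cQ)$ takes quasi-isomorphisms in $\cQ$ to weak equivalences. Its components are the morphisms $\cP\to\cQ$ in the homotopy category. The quasi-isomorphisms $\cR^m\to\cQ$ form the union of components $\Eq(\cP,\cQ)$.

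Nerves of large categories are taken in a larger universe.

\section{The proof of Theorem \ref{thm:span}}

Call a right $\cQ$-module $X$ \emph{good} if it is chain homotopy equivalent to $\cQ$ and, after forgetting differentials, is a direct sum of shifts of modules $\cQ^{\otimes m}$. Then $X^{\otimes n}$ is also such a sum, and it is homotopy equivalent to $\cQ^{\otimes n}$. Therefore
\begin{equation}\label{equ:good}
\Hom_\cQ(X^{\otimes n},-)\ \text{ preserves surjections and quasi-isomorphisms.}
\end{equation}
In particular, a quasi-isomorphism between good modules is a homotopy equivalence, and so are its tensor powers.

\begin{proof}[Proof of Theorem \ref{thm:span}]
Choose a surjection of right modules $D\to M$, where $D$ is a sum of modules $D^s\otimes\cQ^{\otimes m}$. The module $X=\cQ\oplus D$ is good. Let $\pi\colon X\to M$ be given by $q\mapsto\one\circ q$ and the chosen surjection, and let $\rho\colon X\to\cQ$ be the projection. Both are quasi-isomorphisms, and $(\pi,\rho)\colon X\to M\oplus\cQ$ is surjective. Define a suboperad of $\cP\times\End_\cQ X\times\cQ$ by
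\[
\cR(n)=\{(p,\lambda,q)\mid \pi\lambda=p\,\pi^{\otimes n},\ \rho\lambda=q\,\rho^{\otimes n}\},
\]
with projections $\alpha\colon\cR\to\cP$ and $\beta\colon\cR\to\cQ$. By construction $X$ is an $\cR$-$\cQ$ bimodule, and $\pi$ and $\rho$ are maps of bimodules.

By \eqref{equ:good} every pair $(p,q)$ extends to an element of $\cR(n)$, so $\alpha$ is surjective. The module $Y=\ker\pi$ is acyclic, and $\rho$ maps it onto $\cQ$. The kernel of $\alpha$ in arity $n$ is the fibre product of
\[
\Hom_\cQ(X^{\otimes n},Y)\longrightarrow\Hom_\cQ(X^{\otimes n},\cQ)\longleftarrow\cQ(n).
\]
The left map is surjective and the right map is a quasi-isomorphism. So the kernel is quasi-isomorphic to $\Hom_\cQ(X^{\otimes n},Y)$, which is acyclic. Hence $\alpha$ is a quasi-isomorphism.

Let $e\colon\cR\to X$ be the evaluation at copies of $(1_\cQ,0)\in X(1)$. Then $\pi e$ is the composite of $\alpha$ with the first map in \eqref{equ:maps}. Thus $e$ is a quasi-isomorphism, and so is $\beta=\rho e$.
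\end{proof}

\section{The proof of Theorem \ref{thm:class}}

Fix $\cQ$. Let $\sB(\cP)$ be the category of those $\cP$-$\cQ$ bimodules $M$ for which the structure map $\cP(0)\to M(0)$ is a quasi-isomorphism. It contains all quasi-torsors. The following result allows us to replace $\cP$ by a cell operad.

\begin{proposition}\label{prop:rect}
Assume condition (a) or (b) of Theorem \ref{thm:class}, and let $\varphi\colon\cR\to\cP$ be any quasi-isomorphism of operads. There is a functor $F\colon\sB(\cR)\to\sB(\cP)$, preserving quasi-isomorphisms, such that $\varphi^*F$ and $F\varphi^*$ are connected to the identity functors by zig-zags of natural quasi-isomorphisms.
\end{proposition}

We postpone the proof to section \ref{sec:resolution}. Conditions (a) and (b) enter only through this proposition.

\subsection{Markings}

A \emph{marking} of a right $\cQ$-module $M$ is a class $[\one]\in H_0(M(1))$ for which $q\mapsto\one\circ q$ is a quasi-isomorphism. Quasi-isomorphisms induce bijections on markings. If markings exist, the group $H_0(\cQ(1))^\times$ permutes them simply transitively. The maps \eqref{equ:maps} depend, on homology, only on $[\one]$. Moreover $p(\one\circ u,\dots,\one\circ u)=p(\one,\dots,\one)\circ(u,\dots,u)$ for a cycle $u\in\cQ(1)$ of degree zero. So the quasi-torsor condition can be tested with any marking.

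Let $\sA(\cP)$ be the category of $\cP$-$\cQ$ bimodules that admit a marking, with quasi-isomorphisms as morphisms. Then $\sT(\cP,\cQ)$ is a union of components of $\sA(\cP)$. A bimodule $M$ is a quasi-torsor if and only if its restriction along a quasi-isomorphism $\varphi\colon\cR\to\cP$ is one. Hence Proposition \ref{prop:rect} gives a homotopy equivalence
\begin{equation}\label{equ:invariance}
\varphi^*\colon|\sT(\cP,\cQ)|\xrightarrow{\ \sim\ }|\sT(\cR,\cQ)|.
\end{equation}

The category $\sA(\cI)$ consists of the right modules quasi-isomorphic to $\cQ$. In a model category, the component of an object in the nerve of the weak equivalences is the classifying space of its homotopy automorphisms \cite{DK}. So $|\sA(\cI)|\simeq BG$, and the second map in Theorem \ref{thm:class} is induced by the forgetful functor $\sT(\cP,\cQ)\to\sA(\cI)$.

If $X$ is good, evaluation at a cycle representing a marking is a quasi-isomorphism $\End_\cQ X\to X$. Thus a left $\cR$-action makes $X$ a quasi-torsor if and only if $\cR\to\End_\cQ X$ is a quasi-isomorphism.

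\subsection{Reduction to good modules}

Let $\sA^g(\cR)\subset\sA(\cR)$ be the full subcategory of the bimodules that are good as right modules. Let $\sA'(\cR)\subset\sA^g(\cR)$ have the same objects, but only the surjective quasi-isomorphisms.

\begin{lemma}\label{lem:reduction}
If $\cR$ is a cell operad, the inclusions $\sA'(\cR)\subset\sA^g(\cR)\subset\sA(\cR)$ induce weak equivalences of nerves.
\end{lemma}

\begin{proof}
Let $N$ be a cell bimodule. Forgetting differentials, $\cR(j)$ is the free $\K[\bbS_j]$-module on the planar trees with $j$ leaves whose vertices are labelled by cells of $\cR$. Hence $N$ is a direct sum of shifts of modules $\cQ^{\otimes m}$, indexed by such trees with leaves labelled by cells of $N$. Order the cells of $\cR$ before those of $N$, and let the weight of a tree be the multiset of its labels. The differential of the generator of a summand lies in the summands of lower weight. So $N$ is a cell right module. If it has a marking, it is therefore homotopy equivalent to $\cQ$, and thus good. The cell resolution now gives a homotopy inverse to the second inclusion.

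For the first inclusion we need path objects, which we construct in the manner of \cite{BF}. Let $L$ be the normalized cochain complex of the $1$-simplex, with unit $\iota\colon\K\to L$ and evaluations $\ev_0,\ev_1\colon L\to\K$. Define an operad by
\[
\cE(n)=\{(\lambda,c)\in\Hom(L^{\otimes n},L)\oplus\K\mid\lambda\iota^{\otimes n}=c\,\iota,\ \ev_i\lambda=c\,\ev_i^{\otimes n}\text{ for }i=0,1\}.
\]
The projection $\cE(n)\to\K$ is split by the iterated cup product. Its kernel is the contractible complex $\Hom(L^{\otimes n}/\K,\ker\ev_0\cap\ker\ev_1)$. So the aritywise tensor product of $\cE$ and $\cR$ maps to $\cR$ by a surjective quasi-isomorphism of operads, which has a section. Through this section $L\otimes X$ is an $\cR$-$\cQ$ bimodule, naturally in the bimodule $X$, and $\iota,\ev_0,\ev_1$ induce maps of bimodules.

By Quillen's Theorem A \cite{Qu} it suffices to show that, for $M\in\sA^g(\cR)$, the following category is contractible. Its objects are the morphisms $f\colon M\to X$ of $\sA^g(\cR)$, and its morphisms are the surjective quasi-isomorphisms under $M$. Let
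\[
W(f)=M\times_X(L\otimes X)
\]
be the fibre product of $f$ and $\ev_0$, regarded as an object under $M$ by $m\mapsto(m,\iota f(m))$. As a right module it is $M\oplus(\ker\ev_0\otimes X)$. Hence it is good, and $W$ preserves surjections. So $W$ is an endofunctor of our category. The map $\ev_1\colon W(f)\to X$ and the projection $W(f)\to M$ are natural surjective quasi-isomorphisms under $M$. They connect the identity functor to a constant functor.
\end{proof}

For a chain $X_\bullet=(X_0\to\dots\to X_r)$ in $\sA'(\cI)$, let $\End_\cQ X_\bullet\subset\prod_i\End_\cQ X_i$ be the operad of those tuples of operations that commute with the maps of the chain.

\begin{lemma}\label{lem:chain}
Every projection $\End_\cQ X_\bullet\to\End_\cQ X_i$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $X'_\bullet$ be the chain with $X_0$ removed. Then $\End_\cQ X_\bullet(n)$ is the fibre product of
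\[
\End_\cQ X_0(n)\longrightarrow\Hom_\cQ(X_0^{\otimes n},X_1)\longleftarrow\End_\cQ X'_\bullet(n).
\]
The left map is a surjective quasi-isomorphism by \eqref{equ:good}. The right map is a quasi-isomorphism, by induction and because $X_0\to X_1$ is a homotopy equivalence. So both projections from the fibre product are quasi-isomorphisms.
\end{proof}

\subsection{The homotopy fibre}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Choose $\cR^\bullet\to\cP$ as in section 2. Let $Z_{m,\bullet}$ be the nerve of the category of quasi-torsors in $\sA'(\cR^m)$. Restriction makes $Z$ a bisimplicial set, and we have a commutative diagram
\[
\begin{array}{ccccc}
|\sT(\cP,\cQ)|&\longrightarrow&\diag|\sT(\cR^\bullet,\cQ)|&\longleftarrow&\diag Z\\
\downarrow&&\downarrow&&\downarrow\\
|\sA(\cI)|&=&|\sA(\cI)|&\longleftarrow&|\sA'(\cI)|.
\end{array}
\]
The horizontal maps are weak equivalences, by \eqref{equ:invariance} and Lemma \ref{lem:reduction} applied for each $m$.

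To give compatible left $\cR^m$-actions on a chain $X_\bullet$ is to give a map $\cR^m\to\End_\cQ X_\bullet$. By Lemma \ref{lem:chain} the $X_i$ become quasi-torsors exactly when this map is a quasi-isomorphism. Hence
\[
Z_{\bullet,r}=\coprod_{X_\bullet}\Eq(\cP,\End_\cQ X_\bullet),
\]
where $X_\bullet$ runs over the $r$-simplices of $|\sA'(\cI)|$. Again by Lemma \ref{lem:chain}, every simplicial operator in the variable $r$ maps each summand to the corresponding summand by a weak equivalence. For a map from a bisimplicial set to a simplicial set with this property, the summand over a vertex is the homotopy fibre of the diagonal over that vertex \cite{Pu}. Over the vertex $\cQ$ we get $\Eq(\cP,\End_\cQ\cQ)=\Eq(\cP,\cQ)$. This proves the first assertion.

The sets of markings define a covering space of $|\sA(\cI)|$. The fundamental group $H_0(\cQ(1))^\times$ acts simply transitively on the markings of $\cQ$, so this is the universal covering. Its pullback to $|\sT(\cP,\cQ)|$ is the nerve of the category of marked quasi-torsors. This nerve therefore maps to a simply connected space with homotopy fibre $\Eq(\cP,\cQ)$. So its set of components is $\pi_0\Eq(\cP,\cQ)$, which is the second assertion.
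\end{proof}

\begin{remark}
The proof matches $f\colon\cR^0\to\cQ$ with the marked bimodule $\cQ$ on which $\cR^0$ acts through $f$. Lifting $\cR^0\to\cP$ along the map $\alpha$ of section 3, we see that a marked quasi-torsor corresponds to the isomorphism $\beta\alpha^{-1}$ constructed there.

The proof also applies to the objects of $\sA(\cP)$ that lie in $\sB(\cP)$. The homotopy fibre then consists of all components of $\Map(\cP,\cQ)$ whose maps are quasi-isomorphisms in arity zero. Some condition in arity zero is needed in Proposition \ref{prop:rect}: algebras are bimodules concentrated in arity zero, and an $E_\infty$-algebra over $\mathbb F_p$ need not have a commutative model.
\end{remark}

\section{The resolution}\label{sec:resolution}

We now prove Proposition \ref{prop:rect}. The idea is to resolve a bimodule without adding any generator in arity zero.

\subsection{Positive cells}

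The complex $B=\cQ(0)$ is a right submodule of $\cQ$. As an $\bbS$-module $\cQ=B\oplus\cQ_+$, where $\cQ_+$ is the part of positive arity. For $J\subset\{1,\dots,n\}$ let $\cQ_J\subset\cQ^{\otimes n}$ be the tensor product with $\cQ$ at the places in $J$ and $B$ at the others. Let $\partial^n\subset\cQ^{\otimes n}$ be the sum of the $\cQ_J$ over all proper subsets $J$, so that $\partial^0=0$. It is a right submodule, and $\cQ^{\otimes n}=\partial^n\oplus\cQ_+^{\otimes n}$ as $\bbS$-modules.

For an inclusion of complexes $i\colon U\to V$ and $n\geq1$ consider the map of right modules
\[
i_n\colon\ (V\otimes\partial^n)\sqcup_{U\otimes\partial^n}(U\otimes\cQ^{\otimes n})\longrightarrow V\otimes\cQ^{\otimes n}.
\]
We call $\cR\circ i_n$ a \emph{positive cell} if $i$ is $S^{s-1}\to D^s$, and an \emph{acyclic positive cell} if $i$ is $0\to D^s$. As a map of $\bbS$-modules, $i_n$ is the direct sum of an identity and $i\otimes\cQ_+^{\otimes n}$. It follows that
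\begin{equation}\label{equ:left}
\text{a pushout of $\cR\circ i_n$ is, in left $\cR$-modules, a pushout of $\cR\circ(i\otimes\cQ_+^{\otimes n})$.}
\end{equation}
Note that $\cQ_+^{\otimes n}$ vanishes in arity zero.

\begin{lemma}\label{lem:free}
\begin{enumerate}[(1)]
\item Let $M$ be a left $\cR$-module, and $X$ an $\bbS$-module with all $X(n)$ contractible. If $X(0)=0$, or if $\K$ is a $\bbQ$-algebra, then $M\to M\sqcup(\cR\circ X)$ is a quasi-isomorphism.
\item Let $\varphi\colon\cR\to\cP$ be a quasi-isomorphism, and let all $\cQ(n)$, $n\geq 1$, be flat. If the bimodule $N$ is built from $\cR(0)$ by attaching positive cells, then $N(0)=\cR(0)$, and $N\to\varphi^*\varphi_!N$ is a quasi-isomorphism.
\item If $\K$ is a $\bbQ$-algebra and all $\cQ(n)$, $n\geq0$, are flat, then $N\to\varphi^*\varphi_!N$ is a quasi-isomorphism for every quasi-isomorphism $\varphi$ and every cell bimodule $N$.
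\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be an $\bbS$-module with an additional action of $\bbS_j$, and suppose $X(0)=0$. The group $\bbS_j$ acts freely on the decompositions $I=I_0\sqcup I_1\sqcup\dots\sqcup I_j$ with $I_1,\dots,I_j$ nonempty. Therefore, naturally in $Y$,
\begin{equation}\label{equ:orbits}
(Y\otimes_{\bbS_j}X^{\otimes j})(I)\cong\bigoplus Y(I_0)\otimes X(I_1)\otimes\dots\otimes X(I_j),
\end{equation}
with one summand for each orbit. Over a $\bbQ$-algebra, and for any $X$, we use instead that $Y\otimes_{\bbS_j}X^{\otimes j}$ is a natural direct summand of $Y\otimes X^{\otimes j}$.

For (1), write $M\sqcup(\cR\circ X)=\bigoplus_{j\geq0}\cR_M(j)\otimes_{\bbS_j}X^{\otimes j}$. Here $\cR_M$ is the enveloping operad of $M$, an operad in $\bbS$-modules with $\cR_M(0)=M$ \cite[chapter 4]{Frbook}. By the preceding paragraph the terms with $j\geq1$ are acyclic.

For (2), we use \eqref{equ:left}. Forgetting differentials, the map $N\to\varphi^*\varphi_!N$ is $\varphi\circ X\colon\cR\circ X\to\cP\circ X$. Here $X=\bigoplus_\gamma X_\gamma$ has one summand for each cell $\gamma$, and $X_\gamma$ is a shift of some $\cQ_+^{\otimes n}$ with $n\geq1$. In particular $N(0)=\cR(0)$. Both sides are graded by weights, which count the factors from each $X_\gamma$. The differential is $d_0+\delta$, where $d_0$ comes from $\cR$ (or $\cP$) and $X$. The derivation $\delta$ sends $X_\gamma$ into the left module generated by the earlier summands, so it lowers the weight. All $X(I)$ are flat. By \eqref{equ:orbits} with $Y=\cR(j)$ and $Y=\cP(j)$, the map is a quasi-isomorphism for $d_0$. Hence it is a quasi-isomorphism.

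The proof of (3) is the same, with $X_\gamma$ a shift of some $\cQ^{\otimes n}$ with $n\geq0$.
\end{proof}

\subsection{Matching objects}

For a right module $M$ put $\partial M(n)=\Hom_\cQ(\partial^n,M)$. Call $M$ \emph{Reedy fibrant} if all restriction maps $M(n)\to\partial M(n)$ are surjective. For a bimodule this says that $M\to0$ has the right lifting property with respect to the acyclic positive cells. Similarly, $f\colon N\to M$ has the right lifting property with respect to the positive cells if and only if the maps
\begin{equation}\label{equ:matching}
N(n)\longrightarrow M(n)\times_{\partial M(n)}\partial N(n),\qquad n\geq1,
\end{equation}
are surjective quasi-isomorphisms.

\begin{lemma}\label{lem:reedy}
Let $B$ be projective and $M$ Reedy fibrant. Suppose that $f\colon N\to M$ is a quasi-isomorphism in arity zero, and that the maps \eqref{equ:matching} are surjective quasi-isomorphisms. Then $f$ is a quasi-isomorphism.
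\end{lemma}

\begin{proof}
The projection from the target of \eqref{equ:matching} to $\partial N(n)$ is surjective, so $N$ is Reedy fibrant as well. Let $\overline M(j)$ be the kernel of $M(j)\to\partial M(j)$, and define $\overline N(j)$ in the same way. The map $\overline N(j)\to\overline M(j)$ is a quasi-isomorphism for all $j$. For $j=0$ it is $f(0)$, and for $j\geq1$ it is the pullback of \eqref{equ:matching} along $m\mapsto(m,0)$.

List the subsets $J_1,J_2,\dots$ of $\{1,\dots,n\}$ in order of nondecreasing size. Put $E_t=\cQ_{J_1}+\dots+\cQ_{J_t}$ and $E_0=0$. This is a finite filtration of $\cQ^{\otimes n}$ by right submodules. The decomposition $\cQ=B\oplus\cQ_+$ shows that $E_{t-1}\cap\cQ_{J_t}$ is the sum of the $\cQ_J$ with $J\subsetneq J_t$. So, with $j=|J_t|$, the inclusion $E_{t-1}\to E_t$ is a pushout of
\[
B^{\otimes(n-j)}\otimes\partial^j\longrightarrow B^{\otimes(n-j)}\otimes\cQ^{\otimes j}.
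\]
Since $B$ is projective and $M$ is Reedy fibrant, we get exact sequences
\[
0\to\Hom\big(B^{\otimes(n-j)},\overline M(j)\big)\to\Hom_\cQ(E_t,M)\to\Hom_\cQ(E_{t-1},M)\to0,
\]
and likewise for $N$. The map $f$ induces quasi-isomorphisms on the left hand terms. By induction it does so on each $\Hom_\cQ(E_t,-)$, and the last of these is the evaluation in arity $n$.
\end{proof}

\subsection{Two replacement functors}

\begin{lemma}\label{lem:TC}
Assume condition (a) or (b) of Theorem \ref{thm:class}. There is a class of right $\cQ$-modules, which we call \emph{fibrant}, with the following property. For every operad $\cR$ there are $\cR$-$\cQ$ bimodules and maps $CM\to M\to TM$, functorial in $M\in\sB(\cR)$, such that:
\begin{enumerate}[(i)]
\item $M\to TM$ is a quasi-isomorphism, and $TM$ is fibrant;
\item $CM\to M$ is a quasi-isomorphism if $M$ is fibrant;
\item $CM\to\varphi^*\varphi_!CM$ is a quasi-isomorphism for every quasi-isomorphism of operads $\varphi\colon\cR\to\cP$.
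\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case (b).} Let fibrant mean Reedy fibrant. Construct $M\to TM$ by the small object argument for the acyclic positive cells, applied to $M\to0$. Each attachment is a quasi-isomorphism by \eqref{equ:left} and Lemma \ref{lem:free}(1), which gives (i). The small object argument for the positive cells gives a factorization
\[
\cR(0)\to C^+M\to M .
\]
We take $C=C^+$. By Lemma \ref{lem:free}(2) we have (iii), and $C^+M\to M$ is the quasi-isomorphism $\cR(0)\to M(0)$ in arity zero. Lemma \ref{lem:reedy} then gives (ii).

\emph{Case (a).} Over a field, case (b) applies. In general we glue its solutions at the prime numbers to a solution in characteristic zero.

For each prime $p$ let $\epsilon_p$ be the idempotent with $p\K=(1-\epsilon_p)\K$. These idempotents are orthogonal. The ring $\K_p=\epsilon_p\K\cong\K/p\K$ is a finite product of fields. Put $\fj=\bigoplus_p\epsilon_p\K$. Then $\K_0=\K/\fj$ is an absolutely flat $\bbQ$-algebra. For $p$ prime or zero, a subscript $p$ denotes base change to $\K_p$. Base change is exact, and it commutes with free bimodules, with colimits of bimodules and with $\varphi_!$. The natural exact sequence
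\[
0\to\bigoplus_{p\text{ prime}}V_p\to V\to V_0\to0
\]
shows that a map is a quasi-isomorphism if and only if all its base changes are.

Call $M$ fibrant if it is Reedy fibrant and $M\to\prod_pM_p$ is surjective. Here and below, products run over the primes. The second condition is the right lifting property of $M\to0$ with respect to the maps
\[
\cR\circ(\fj\otimes D^s\otimes\cQ^{\otimes n})\longrightarrow\cR\circ(D^s\otimes\cQ^{\otimes n}),\qquad n\geq0.
\]
A pushout of such a map becomes an isomorphism over $\K_p$ for $p$ prime. Over $\K_0$ it becomes a quasi-isomorphism, by Lemma \ref{lem:free}(1). So the small object argument for these maps and the acyclic positive cells gives a functor $T$ satisfying (i).

For $p$ prime, case (b) applies over $\K_p$. We may thus form the $\cR$-$\cQ$ bimodule
\[
M'=M\times_{\prod_pM_p}\prod_pC^+(M_p),
\]
which satisfies $M'_p=C^+(M_p)$. If $M$ is fibrant, then each direct factor $M_p$ is Reedy fibrant. In that case $M'\to M$ is the pullback of a quasi-isomorphism along a surjection, hence a quasi-isomorphism.

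Let $N\to M'$ be the cell resolution, and put $\eta_t=\sum_{p\leq t}\epsilon_p$. Every bimodule is the product of its images under $1-\eta_t$ and $\eta_t$. Define
\[
CM=\colim_t\ \big((1-\eta_t)N\times\eta_tM'\big),
\]
where the transition maps apply $N\to M'$ on the factor $(\eta_{t+1}-\eta_t)N$. Then $(CM)_p=C^+(M_p)$ for $p$ prime, and $(CM)_0=N_0$. The natural map $CM\to M'$ is a quasi-isomorphism after every base change, so $CM\to M'\to M$ satisfies (ii). Property (iii) holds over $\K_p$ by Lemma \ref{lem:free}(2), and over $\K_0$ by Lemma \ref{lem:free}(3). Hence it holds over $\K$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rect}}

Set $F=\varphi_!CT$. For $M\in\sB(\cR)$ we have natural quasi-isomorphisms
\[
M\to TM\leftarrow CTM\to\varphi^*FM .
\]
They show that $F$ takes values in $\sB(\cP)$ and preserves quasi-isomorphisms.

Now let $M\in\sB(\cP)$. Let $M\to T_\cP M$ be the replacement of Lemma \ref{lem:TC} for the operad $\cP$, and put $N=\varphi^*T_\cP M$. Fibrancy is a property of the underlying right module, so $N$ is fibrant. Consider the natural maps
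\[
F\varphi^*M\to FN=\varphi_!CTN\leftarrow\varphi_!CN\to T_\cP M\leftarrow M .
\]
The outer two are quasi-isomorphisms. The map $CN\to CTN$ is a quasi-isomorphism by (i) and (ii), so the second map is one by (iii). The third map is adjoint to $CN\to N$, and it is a quasi-isomorphism by (ii) and (iii).
\hfill\qed

\section{Two counterexamples and the proof of Theorem \ref{thm:main}}\label{sec:examples}

\begin{proposition}\label{prop:tor}
If $\K$ is not absolutely flat, there are quasi-isomorphic operads $\cP$ and $\cQ$ with $\cP(0)=\cQ(0)=0$ that admit no quasi-torsor.
\end{proposition}

\begin{proof}
For complexes $U$ and $V$ let $\cO(U,V)$ have the components $\K$, $U$, $V$, $U\otimes V$ in arities $1,2,3,4$, and zero otherwise. The symmetric groups act trivially. Put $u\circ_iv=u\otimes v$ for $u\in U$ and $v\in V$, and let all other compositions of elements of arity at least $2$ vanish. All triple compositions of such elements are zero, so this is an operad.

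Choose modules $U$ and $V$ with $\Tor_1(U,V)\neq0$, and free resolutions $\widetilde U$ and $\widetilde V$. The operad $\cO(\widetilde U,\widetilde V)$ maps by quasi-isomorphisms to $\cP=\cO(U,\widetilde V)$ and to $\cQ=\cO(\widetilde U,V)$. Suppose that $M$ is a quasi-torsor, and consider
\[
\theta\colon\widetilde U\otimes M(3)\to U\otimes M(3)\to M(4),
\]
where the second map is $u\otimes m\mapsto u(m,\one)$. The maps \eqref{equ:maps} give quasi-isomorphisms
\[
\widetilde U\otimes\widetilde V\to\widetilde U\otimes M(3)\leftarrow\widetilde U\otimes V .
\]
The composite of $\theta$ with the left one is $\widetilde U\otimes\widetilde V\to\cP(4)\to M(4)$. So $\theta$ is a quasi-isomorphism. Hence its composite with the right one is a quasi-isomorphism $\widetilde U\otimes V\to M(4)$. But this map factors through $U\otimes V$, which is concentrated in degree zero. This contradicts $H_1(\widetilde U\otimes V)\neq0$.
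\end{proof}

The second obstruction comes from the Frobenius map in arity zero.

\begin{proposition}\label{prop:frob}
Suppose that $\K$ is absolutely flat and that $\K/p\K$ is not noetherian for some prime $p$. Then there are quasi-isomorphic operads $\cP$ and $\cQ$, with all $\cP(n)$ projective, that admit no $\cP$-$\cQ$ quasi-torsor.
\end{proposition}

\begin{proof}
Write $\K/p\K\cong\epsilon\K$ with $\epsilon$ idempotent and $p\epsilon=0$. A strictly increasing chain of finitely generated ideals yields nonzero orthogonal idempotents $e_1,e_2,\dots$ in $\epsilon\K$. The ideal $\fm=\bigoplus_i\K e_i$ is a projective $\K$-module.

Let $\cP$ be the direct sum of $\K1_\cP$ and the following pieces, with trivial actions of the symmetric groups:
\begin{itemize}
\item a complex $A$ in arity $0$, consisting of $\K u$ in degree $1$ and a copy $\{y_a\mid a\in\fm\}$ of $\fm$ in degree $2$, with $dy_a=au$;
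\item for $0\leq n<p$, a copy $\fm\mu_n$ of $\fm$ in arity $n$ and degree $2(p-n)$;
\item a copy $\K\mu_p$ of $\K$ in arity $p$ and degree $0$.
\end{itemize}
The differential vanishes outside $A$. Put $(b\mu_n)\circ_iy_a=ab\,\mu_{n-1}$, and let all other compositions of elements of these pieces vanish. The only nonzero triple compositions insert two elements $y_a,y_{a'}$ into some $b\mu_n$, and these insertions commute. Since $(b\mu_n)\circ_iu=0$, the Leibniz rule holds. So $\cP$ is an operad, and all $\cP(n)$ are projective. We have
\[
H_1(\cP(0))=\K/\fm,\qquad H_2(\cP(0))=0,\qquad H_{2p}(\cP(0))=\fm .
\]

Let $\overline A=(\K/\fm)u$, so that $A\to\overline A$ is a quasi-isomorphism. The free operad on $A$ is $\cI\oplus A$. Factor $\cI\oplus A\to\cP$ as a relative cell complex $\cI\oplus A\to\cR$ followed by a quasi-isomorphism. Let $\cQ$ be the pushout of $\cR$ along $\cI\oplus A\to\cI\oplus\overline A$. Forgetting differentials, $\cR(n)$ is a sum of shifts of powers $A^{\otimes j}$, indexed by planar trees with vertices labelled by cells, $n$ numbered leaves and $j$ further leaves. The same holds for $\cQ(n)$, with $\overline A$ in place of $A$. The weight-preserving part of the differential is that of $A$. All complexes are flat, so $A^{\otimes j}\to\overline A^{\otimes j}$ is a quasi-isomorphism. Hence so is $\cR\to\cQ$. Thus $\cP$ and $\cQ$ are quasi-isomorphic, and $H_1(\cQ(0))$ is generated by a cycle that is annihilated by $\fm$.

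Suppose that $M$ is a quasi-torsor. Then $\cP(0)\to M(0)$ is a quasi-isomorphism of $\cP$-algebras, and we use the same names for elements and their images. The quasi-isomorphism $\cQ(0)\to M(0)$ shows that $u$ is homologous in $M(0)$ to a cycle $u'$ with $\fm u'=0$. Write $u-u'=dh$. Then $y_{e_i}-e_ih$ is a cycle of degree $2$, hence a boundary. After multiplying by $e_i$ we obtain
\[
y_{e_i}=e_ih+dz_i\qquad\text{with }z_i\in\epsilon M(0).
\]

For $x\in\epsilon M(0)$ of degree $2$ put $\Phi(x)=\mu_p(x,\dots,x)$. Since $\mu_p$ is symmetric and $p\epsilon=0$, the map $\Phi$ is additive, and $d\Phi(x)=p\,\mu_p(dx,x,\dots,x)=0$. Moreover $\Phi(dz)=d\mu_p(z,dz,\dots,dz)$ is a boundary. Let $a\in\fm=H_{2p}(M(0))$ be the class of $\Phi(\epsilon h)$. As $\Phi(y_{e_i})=e_i\mu_0$ and $\Phi(e_ih)=e_i\Phi(\epsilon h)$, we get $e_i=e_ia$ for all $i$. This is impossible, since an element of $\fm$ is annihilated by almost all $e_i$.
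\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\K$ be admissible. If a quasi-torsor exists, then $\cP$ and $\cQ$ are quasi-isomorphic by Theorem \ref{thm:span}. Conversely, if they are quasi-isomorphic, then $\Eq(\cP,\cQ)$ is nonempty, and a quasi-torsor exists by Theorem \ref{thm:class}. If $\K$ is not admissible, then (1) fails by Proposition \ref{prop:tor} or Proposition \ref{prop:frob}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. Barwick, On left and right model categories and left and right Bousfield localizations, Homology Homotopy Appl. 12 (2010), 245--320.

\bibitem{BF} C. Berger and B. Fresse, Combinatorial operad actions on cochains, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem{CW} R. Campos and T. Willwacher, Operadic torsors, J. Algebra 458 (2016), 71--86.

\bibitem{Ca} V. Carmona, Enveloping operads and applications, arXiv:2407.18190.

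\bibitem{CMS} X. Chen, C. Malin and P. Salvatore, Surgery on manifold operads, arXiv:2605.10580.

\bibitem{Du} J. Ducoulombier, Delooping derived mapping spaces of bimodules over an operad, arXiv:1704.07062.

\bibitem{DFT} J. Ducoulombier, B. Fresse and V. Turchin, Projective and Reedy model category structures for (infinitesimal) bimodules over an operad, arXiv:1911.03890.

\bibitem{DH} W. Dwyer and K. Hess, Long knots and maps between operads, Geom. Topol. 16 (2012), 919--955.

\bibitem{DK} W. Dwyer and D. Kan, A classification theorem for diagrams of simplicial sets, Topology 23 (1984), 139--155.

\bibitem{Frpart} B. Fresse, Koszul duality of operads and homology of partition posets, Contemp. Math. 346 (2004), 115--215.

\bibitem{Frbook} B. Fresse, Modules over operads and functors, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{Ho} T. Hoang, Mapping spaces between operads in relation to bimodules, arXiv:2312.07906.

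\bibitem{Mu} F. Muro, Moduli spaces of algebras over non-symmetric operads, arXiv:1112.5146.

\bibitem{Pu} V. Puppe, A remark on ``homotopy fibrations'', Manuscripta Math. 12 (1974), 113--120.

\bibitem{Qu} D. Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Re} C. Rezk, Spaces of algebra structures and cohomology of operads, Ph.D. thesis, MIT, 1996.

\bibitem{Ro} M. Robertson, Spaces of operad structures, arXiv:1111.3904.

\bibitem{Sh} B. Shipley, A convenient model category for commutative ring spectra, Contemp. Math. 346 (2004), 473--483.

\bibitem{Sp} M. Spitzweck, Operads, algebras and modules in general model categories, arXiv:math/0101102.

\bibitem{To} B. To\"en, The homotopy theory of dg-categories and derived Morita theory, Invent. Math. 167 (2007), 615--667.

\bibitem{Ya} S. Yalin, Function spaces and classifying spaces of algebras over a prop, arXiv:1502.01652.

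\end{thebibliography}

\end{document}
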